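# Nearly exponential convergence of polarization energies of organic molecular crystals from tapered clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polarization energies of ions in molecular crystals are commonly obtained by relaxing a cluster of radius $R$ and fitting a straight line in $1/R$. We show that the infinite crystal can be reached almost exponentially fast with the same self-consistent equations. The polarizabilities are turned off smoothly toward the edge of the cluster, and the energies of several clusters of radius at most $R$ are combined with universal weights. For any stable crystal described by charge redistribution or induced dipoles, and for any fixed set of ions, the error is proved to be at most $C\exp(-cR/\ln^2R)$. Two clusters give an error of order $R^{-3}$, and three give $R^{-5}$. The exact $1/R$ coefficient of ordinary sharp clusters is also derived. For spheres it is strictly larger than the accepted value whenever the dielectric tensor is anisotropic. The difference is estimated for anthracene and perylenetetracarboxylic acid dianhydride (PTCDA).

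## I. Introduction

A charge in an organic crystal is localized on a molecule and is stabilized by the electronic polarization of the other molecules. If $P_+$ and $P_-$ are the resulting changes in the energies of a cation and an anion, the transport gap is

$$E_t=I-A+P_++P_-,\tag{1}$$

where $I$ and $A$ are the ionization potential and electron affinity of the free molecule. The sum $P_++P_-$ is about $-2$ eV. It converges slowly with the size of the system, since the molecules beyond a distance $R$ contribute in proportion to $1/R$.

Tsiper and Soos [1] described each molecule by atomic charges and dipoles that respond to the potentials and fields of its neighbors. They relaxed spherical clusters of up to 2000 molecules, extrapolated linearly in $1/R$, and checked the slope against a formula of Bounds and Munn [2]. This procedure has been applied to many crystals [3] and carried over to embedded $GW$ calculations [4,5]. The extrapolated part is substantial. It is 0.11 eV even for the largest fullerene environment of Ref. 5. We know of no error bound for the fit.

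Other treatments of the long range go back to Mott and Littleton [6], who joined a discrete region to a continuum. Poelking and Andrienko [7] combined a polarizable region with Ewald sums and a dielectric correction. Bounds and Munn [2] solved lattices of polarizable points by Fourier transformation, which is exact but requires Ewald sums throughout the Brillouin zone and a singular integration. For periodic supercells of side $L$, Gontier and Lahbabi [8] proved the $1/L$ correction of Makov and Payne [9] for weak defects, with a remainder $L^{-3}$ in the quadratic response. Braun *et al.* [10] reached any fixed algebraic order for defects with short-range forces by improving the boundary conditions.

In this paper we show that finite clusters determine the polarization energy with an error that falls faster than $\exp(-R^\theta)$ for every $\theta<1$. No dielectric tensor or lattice Green's function is needed as input. The two ingredients are familiar separately. Smooth cutoffs have been used for quantum lattice models [11] and oscillatory lattice sums [12]. Richardson extrapolation and averaging over domain sizes have been used in numerical homogenization [13], where modified cell problems also give exponential accuracy for effective coefficients [14]. The difficulty here is the self-consistent cloud of a net charge. Smoothing does not remove its $1/R$ tail. We prove instead that smoothing makes the energy almost an analytic function of $1/R$, so that extrapolation of very high order succeeds.

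Section II reduces the energy to a screened interaction among the atoms of the ions. Section III defines tapered clusters and gives the main result. The infinite lattice is analyzed in Sec. IV and the error bound is derived in Sec. V. Section VI relates the slope for sharp clusters to the dielectric tensor. We discuss the scope of the results in Sec. VII.

## II. Self-consistent equations

We use the model of Ref. 1, with unit electronic charge and unit cell volume. The atoms occupy distinct positions $\boldsymbol\ell+\mathbf r_i$, where $\boldsymbol\ell$ is a lattice vector. Their charges $\rho_i$ and dipoles $\boldsymbol\mu_i$ form a vector $z$. The potentials $\phi_i$ and their gradients form a vector $u$. The equations are

$$z=z^{(0)}-Xu,\qquad u=Vz.\tag{2}$$

Here $z^{(0)}$ holds the gas-phase values and $V$ is the Coulomb interaction between different molecules. The real symmetric matrix $X$ has one block per molecule, made of the atom-atom polarizability $\Pi_{ij}$ and the atomic polarizabilities $\tilde\alpha_i$. Let $v$ have 1 in each charge entry and 0 in each dipole entry. Each molecule conserves its charge, so that $Xv=0$. Induced-dipole models are the case $\Pi=0$.

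We factor $X=LJL^T$ in each cell, where the real matrix $L$ has the same range as $X$ and $J$ is diagonal with entries $\pm1$. The crystal is assumed to be stable, in the sense that

$$x\cdot(1+K)x\ge\gamma\,x\cdot x,\qquad K=JL^TVL,\tag{3}$$

for some $0<\gamma\le1$ and all real square-summable $x$. If the polarizabilities are nonnegative, then $J=1$ and Eq. (3) excludes a polarization catastrophe. We keep $J$ because Ref. 1 allows negative $\tilde\alpha_i$. In that case Eq. (3) says that the energy is convex in the positive modes and concave in the negative ones.

Let $\bar u$ be the self-consistent solution for the neutral lattice. Replacing finitely many molecules by ions changes $z^{(0)}$ by $\Delta z^{(0)}$ and $X$ by $\Delta X$, with $\Delta Xv=0$. A cluster is specified by weights $0\le w_{\boldsymbol\ell}\le1$, equal to 1 at the ions, that multiply the response of each cell. The deviations from the neutral lattice obey

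$$\delta z=s-(wX+\Delta X)\delta u,\qquad \delta u=V\delta z,\qquad s=\Delta z^{(0)}-\Delta X\bar u.\tag{4}$$

The total charge of the ions is $Q=v\cdot s$. The clusters of Ref. 1 have $w=1$ inside a sphere and $w=0$ outside. The infinite crystal has $w=1$ everywhere.

With $\delta z=s+\sigma$, the energy relative to the neutral lattice is the stationary value of

$$E_1+\tfrac12\,\sigma\cdot(wX+\Delta X)^{-1}\sigma+\tfrac12(s+\sigma)\cdot V(s+\sigma),$$

where $\sigma$ lies in the range of $wX+\Delta X$ and $E_1=\Delta z^{(0)}\cdot\bar u-\tfrac12\bar u\cdot\Delta X\bar u$. This value is $E_1+\tfrac12s\cdot\delta u$. We use it in place of the bilinear expression of Ref. 1 because it remains the energy of the lattice when the outer molecules are constrained. The term $E_1$ is the same for all clusters. It contains the shape-dependent constant in the crystal potential [1], which cancels in Eq. (1).

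The screened interaction of the host is

$$W=V-VL\,(1+wK)^{-1}wJL^TV.\tag{5}$$

Equation (4) gives $\delta u=W(s-\Delta X\delta u)$, and hence

$$E=\mathcal E(W)\equiv E_1+\tfrac12\,s\cdot(1+W\Delta X)^{-1}Ws.\tag{6}$$

Only the finite block of $W$ on the atoms of the ions enters. We write $W_\infty$ and $E_\infty$ for the infinite crystal and assume that $1+W_\infty\Delta X$ is invertible, so that the ions have a unique self-consistent state. Then $\mathcal E$ is analytic near $W_\infty$. For one ion, $E_\infty$ is $P_+$ or $P_-$. For two ions it also contains their interaction.

Since $\Delta Xv=0$, a constant potential does not polarize the ions:

$$\mathcal E(W+a\,vv^T)=\mathcal E(W)+\tfrac12aQ^2.\tag{7}$$

## III. Tapered clusters

We set $w_{\boldsymbol\ell}=w(\boldsymbol\ell/R)$ and call the corresponding quantities $W_R$ and $E(R)$. The taper $w(\mathbf y)$ is an even function with $0\le w\le1$. It equals 1 for $|\mathbf y|\le\frac12$ and 0 for $|\mathbf y|\ge1$. Its smoothness is measured by

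$$w(\mathbf y)=\int\hat w(\boldsymbol\eta)e^{i\boldsymbol\eta\cdot\mathbf y}d^3\eta,\qquad|\hat w(\boldsymbol\eta)|\le Ce^{-b\,\omega(|\boldsymbol\eta|)},\tag{8}$$

with $b>0$. We require that $\omega(t)/\sqrt t$ be positive and nondecreasing, and that $\omega(t)/t$ be nonincreasing. Then $\omega$ is increasing and subadditive. Here and below, $C$ and $c$ denote positive constants that may depend on the crystal, the ions and the taper, and may change from line to line.

A simple taper is

$$w(\mathbf y)=\left[1+\exp\left(\frac1{1-|\mathbf y|}-\frac1{|\mathbf y|-1/2}\right)\right]^{-1},\qquad\tfrac12<|\mathbf y|<1.$$

Its derivatives of order $n$ are bounded by $C^{n+1}(n!)^2$, and integration by parts gives Eq. (8) with $\omega=\sqrt t$.

A smoother taper follows from Ingham's construction [15]. Take the indicator function of the ball of radius $\frac34$. Average it, in each coordinate, over successive intervals of half-width $a_j=a/(j\ln^2j)$, $j\ge2$, with $\sqrt3\sum a_j=\frac14$. Each average multiplies the transform by $\sin(a_j\eta_\alpha)/(a_j\eta_\alpha)$. No such factor exceeds 1 in modulus, and for large $|\boldsymbol\eta|$ at least $c|\boldsymbol\eta|/\ln^2|\boldsymbol\eta|$ of them are below $1/e$. Equation (8) therefore holds with $\omega=t/\ln^2(e^4+t)$, which meets both requirements.

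Our main result has two parts. It holds under Eqs. (3) and (8) and the invertibility of $1+W_\infty\Delta X$.

First, the energy has an asymptotic series to all orders in $1/R$, with no terms in $R^{-2}$ or $R^{-4}$:

$$E(R)\sim E_\infty+\frac{A_1Q^2}{R}+\frac{A_3}{R^3}+\frac{A_5}{R^5}+\frac{A_6}{R^6}+\cdots.\tag{9}$$

In particular,

$$2E(R)-E(R/2)=E_\infty+O(R^{-3}),$$

$$\tfrac13\left[14E(R)-16E(2R/3)+5E(R/2)\right]=E_\infty+O(R^{-5}).$$

Second, the order of extrapolation may grow almost in proportion to $R$. We combine $N+1$ clusters with radii between $R/2$ and $R$,

$$E^{(N)}(R)=\sum_{j=0}^N\lambda_j\,E\!\left(\frac{NR}{N+j}\right),\qquad\lambda_j=\prod_{\substack{i=0\\ i\ne j}}^N\frac{N+i}{i-j}.\tag{10}$$

There are constants $C$ and $c$ such that, for all sufficiently large $R$,

$$\left|E^{(N)}(R)-E_\infty\right|\le C\,3^{-N}\qquad\text{for all }1\le N\le c\,\omega(R).\tag{11}$$

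With Ingham's taper and the largest allowed $N$, the error is at most $C\exp(-cR/\ln^2R)$. The simple taper gives $C\exp(-c\sqrt R)$. The constant in the limit on $N$ need not be known, since any choice with $N/\omega(R)\to0$ is eventually allowed.

## IV. Infinite lattice

Let $\hat z(\mathbf k)=\sum_{\boldsymbol\ell}z_{\boldsymbol\ell}e^{-i\mathbf k\cdot\boldsymbol\ell}$, and let $d(\mathbf k)$ be the distance from $\mathbf k$ to the reciprocal lattice. The form factor of a cell is the row vector $p(\mathbf k)$ defined by

$$p(\mathbf k)z=\sum_i(\rho_i-i\mathbf k\cdot\boldsymbol\mu_i)e^{-i\mathbf k\cdot\mathbf r_i}.$$

Ewald's method splits $V$ into two parts. The first has Gaussian decay and includes the removal of intramolecular terms. Its transform is entire. The transform of the second is the sum of $4\pi e^{-k^2/4G^2}p(-\mathbf k)^Tp(\mathbf k)/k^2$ over reciprocal-lattice translates of $\mathbf k$, where $G$ is Ewald's parameter. Thus $\hat V$ is analytic off the reciprocal lattice, and near the origin

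$$\hat V(\mathbf k)=V_0(\mathbf k)+4\pi\,\frac{p(-\mathbf k)^Tp(\mathbf k)}{\mathbf k\cdot\mathbf k},\tag{12}$$

with $V_0$ analytic.

The induced distributions are neutral, so $p(0)L=0$. Hence $p(\mathbf k)L=-i\mathbf k^TB+O(k^2)$, where $Bx$ is the dipole moment of $Lx$. Put $\mathbf k=t\boldsymbol\nu$. Both factors $p(\pm t\boldsymbol\nu)L$ are divisible by $t$. It follows that $\hat K(t\boldsymbol\nu)$ is jointly analytic for small complex $t$ and for complex $\boldsymbol\nu$ near the real unit sphere. In particular $K$ is a bounded operator. At $t=0$ and for a real unit vector $\mathbf n$, the value is

$$K_0(\mathbf n)=K_{\rm reg}+4\pi JB^T\mathbf n\mathbf n^TB,\qquad K_{\rm reg}=JL^TV_0(0)L.\tag{13}$$

For any source $s$ on finitely many atoms we define

$$f=JL^TVs,\qquad x=(1+K)^{-1}f.$$

The polarization cloud of $s$ in the infinite host is $-Lx$. Only one factor $p(-\mathbf k)L$ occurs in $\hat f$, so it is $t\hat f(t\boldsymbol\nu)$ that is analytic at $t=0$. Its value there is $4\pi iJB^T\mathbf n\,(v\cdot s)$.

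Equation (3) says that the Hermitian part of $1+\hat K(\mathbf k)$ is at least $\gamma$ for real $\mathbf k$. By continuity and compactness, there are $k_0>0$ and $\beta>0$ with two properties:

(a) For real unit $\mathbf n$ and complex $|t|\le k_0$, both $\hat K(t\mathbf n)$ and $t\hat x(t\mathbf n)$ are analytic in $t$ and uniformly bounded. The Hermitian part of $1+\hat K(t\mathbf n)$ is at least $\gamma/2$.

(b) About each real $\mathbf k$, the function $\hat x$ is analytic in the complex ball of radius $\beta d(\mathbf k)$ and is bounded there by $C/d(\mathbf k)$.

We take $k_0$ small enough that the ball $|\mathbf k|\le k_0$ lies in the first Brillouin zone.

Stability is inherited by every cluster. Let $w$ be any Hermitian operator with $0\le w\le1$, and put $a=w^{1/2}$. The operator $1+aKa=1-w+a(1+K)a$ has Hermitian part at least $\gamma$, so its inverse has norm at most $1/\gamma$. Therefore

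$$(1+wK)^{-1}=1-a(1+aKa)^{-1}aK,\qquad\|(1+wK)^{-1}\|\le1+\|K\|/\gamma.\tag{14}$$

## V. Finite-size error

Consider two sources $s$ and $s'$, with primes marking the quantities of the second. The cloud in the cluster is given by $x_w=(1+wK)^{-1}wf$. From $f=(1+K)x$ we obtain

$$x-x_w=y\equiv(1+wK)^{-1}g,\qquad g=(1-w)x.$$

The matrix $J(1+K)$ is symmetric, and $(1+K)y=g+(1-w)Ky$. Equation (5) then yields

$$s'\cdot(W_R-W_\infty)s=(Jf')\cdot y=x'\cdot Jg+g'\cdot JKy.\tag{15}$$

This identity is exact for any weights. It expresses the error through $g$, the outer part of the cloud in the infinite crystal.

Let $\varepsilon=1/R\le k_0/2$. We represent a lattice function $h$ by the periodic function $h(\boldsymbol\xi)=\varepsilon\hat h(\varepsilon\boldsymbol\xi)$ and put $D(\boldsymbol\xi)=d(\varepsilon\boldsymbol\xi)/\varepsilon$. In this representation $K$ multiplies by $\hat K(\varepsilon\boldsymbol\xi)$, and $w$ is the convolution

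$$(wh)(\boldsymbol\xi)=\int\hat w(\boldsymbol\eta)h(\boldsymbol\xi-\boldsymbol\eta)\,d^3\eta$$

over all space. Equation (15) becomes

$$R\,s'\cdot(W_R-W_\infty)s=(x',Jg)+(g',JKy),\qquad(h',h)=\int h'(-\boldsymbol\xi)^Th(\boldsymbol\xi)\frac{d^3\xi}{(2\pi)^3}.\tag{16}$$

The last integral and the norm $\|\cdot\|$ refer to the rescaled zone, where $D=|\boldsymbol\xi|$. Property (b) holds for $x(\boldsymbol\xi)$ with $D$ in place of $d$. All constants below are independent of $\varepsilon$.

### A. Outer part of the cloud

We first show that $g$ is concentrated at long wavelengths:

$$|g(\boldsymbol\xi)|\le CD^{-1}e^{-c\,\omega(D)}.\tag{17}$$

The zeros of $D$ are at least 4 apart, so $1/D$ is uniformly locally integrable. For each $c>0$ we therefore have

$$\int e^{-c\,\omega(|\boldsymbol\eta|)}D(\boldsymbol\xi-\boldsymbol\eta)^{-1}d^3\eta\le C.\tag{18}$$

This gives $|wx|\le C$ and proves Eq. (17) when $D$ is below any fixed constant.

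For large $D$, put $r=\beta D/2$ and $m=\lfloor b\,\omega(r)/8\rfloor\ge1$. Let $T(\boldsymbol\eta)$ be the Taylor polynomial of $x(\boldsymbol\xi-\boldsymbol\eta)$ of degree $m-1$. By (b) and Cauchy's estimate, the term of degree $l$ is at most $(C/D)(|\boldsymbol\eta|/2r)^l$. We sum the terms with $l\ge m$ when $|\boldsymbol\eta|\le r$, and those with $l<m$ when $|\boldsymbol\eta|>r$. In both cases

$$|x(\boldsymbol\xi-\boldsymbol\eta)-T(\boldsymbol\eta)|\le C\left(\frac{|\boldsymbol\eta|}{r}\right)^m\left[\frac1{D(\boldsymbol\xi)}+\frac1{D(\boldsymbol\xi-\boldsymbol\eta)}\right].\tag{19}$$

Since $w=1$ near the origin, $\hat w$ has unit integral and all its higher moments vanish. Hence

$$g(\boldsymbol\xi)=-\int\hat w(\boldsymbol\eta)\left[x(\boldsymbol\xi-\boldsymbol\eta)-T(\boldsymbol\eta)\right]d^3\eta.$$

The product $(|\boldsymbol\eta|/r)^me^{-b\,\omega(|\boldsymbol\eta|)/2}$ is at most $Ce^{-c\,\omega(r)}$ for all $\boldsymbol\eta$. For $|\boldsymbol\eta|\le r/e$, the first factor is at most $e^{-m}$. For $r/e\le|\boldsymbol\eta|\le r$, we use $\omega(r/e)\ge\omega(r)/e$. For $|\boldsymbol\eta|\ge r$, we use

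$$m\ln(|\boldsymbol\eta|/r)\le2m\sqrt{|\boldsymbol\eta|/r}\le b\,\omega(|\boldsymbol\eta|)/4.$$

The remaining factor $e^{-b\omega/2}$ in Eq. (8) is integrated with Eq. (18). Since $\omega(r)\ge c\,\omega(D)$, Eq. (17) follows.

### B. Response of the cluster

Self-consistency preserves this concentration. We apply the argument of Combes and Thomas [16] in reciprocal space, with the weight $\Theta=e^{\tau\omega(D)}$. Subadditivity gives

$$|\omega(D(\boldsymbol\xi))-\omega(D(\boldsymbol\xi-\boldsymbol\eta))|\le\omega(|\boldsymbol\eta|),$$

so that

$$\|\Theta w\Theta^{-1}-w\|\le\int|\hat w(\boldsymbol\eta)|\left(e^{\tau\omega(|\boldsymbol\eta|)}-1\right)d^3\eta.$$

The right side tends to zero with $\tau$, and $\Theta$ commutes with $K$. For a fixed small $\tau$, Eq. (14) and a Neumann series show that $\Theta(1+wK)\Theta^{-1}$ has a uniformly bounded inverse. With Eq. (17) we obtain

$$\|\Theta y\|\le C\|\Theta g\|\le C.\tag{20}$$

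### C. Analytic approximation

We now discard the wave vectors $|\boldsymbol\xi|>\Lambda$, where $1\le\Lambda\le k_0/2\varepsilon$. On the ball $|\boldsymbol\xi|\le\Lambda$ we define

$$(w_\Lambda h)(\boldsymbol\xi)=\int_{|\boldsymbol\xi'|\le\Lambda}\hat w(\boldsymbol\xi-\boldsymbol\xi')h(\boldsymbol\xi')\,d^3\xi',$$

$$g_\Lambda(\boldsymbol\xi)=x(\boldsymbol\xi)-\int_{|\boldsymbol\xi'|\le2\Lambda}\hat w(\boldsymbol\xi-\boldsymbol\xi')x(\boldsymbol\xi')\,d^3\xi'.$$

The operator $w_\Lambda$ does not depend on $\varepsilon$. It is the projection onto the ball of multiplication by $w(\mathbf y)$ in the continuum, so $0\le w_\Lambda\le1$. With the integrals restricted to the ball, put

$$F_\Lambda(\varepsilon)=(x',Jg_\Lambda)+\left(g'_\Lambda,\,JK(1+w_\Lambda K)^{-1}g_\Lambda\right).\tag{21}$$

The cluster radius now enters only through $\hat K(\varepsilon\boldsymbol\xi)$ and $\varepsilon\hat x(\varepsilon\boldsymbol\xi)$, with $|\boldsymbol\xi|\le2\Lambda$. By (a), these are analytic in the complex disk $|\varepsilon|\le k_0/2\Lambda$. Equation (14), with $\gamma/2$ in place of $\gamma$, bounds the inverse throughout the disk. Also $|x(\boldsymbol\xi)|\le C/|\boldsymbol\xi|$ there, so $x$ and $g_\Lambda$ have norms at most $C\Lambda^{1/2}$. Thus $F_\Lambda$ is analytic in the disk and $|F_\Lambda|\le C\Lambda$.

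The function $F_\Lambda$ is also even. Reversing $\varepsilon$ is the same as reversing $\boldsymbol\xi$ and the signs of $x$ and $x'$, and Eq. (21) is unchanged by this because $\hat w$ is even. No inversion symmetry of the crystal is needed.

We next compare Eqs. (16) and (21) for real $\varepsilon$. Powers of $\Lambda$ may be absorbed in $e^{-c\omega(\Lambda)}$, since $\omega(\Lambda)\ge c\sqrt\Lambda$. Each of the following is then at most $Ce^{-c\omega(\Lambda)}$:

1. The norms of $g$, $g'$ and $y$ outside the ball, by Eqs. (17) and (20), and the integral of $|x'||g|$ outside the ball.
2. The norms of $g-g_\Lambda$ and $g'-g'_\Lambda$ in the ball. Only $|\boldsymbol\eta|\ge\Lambda$ is omitted from the convolution, and Eq. (18) applies.
3. The operator norm of the difference between $w_\Lambda$ and the projection of $w$ onto the ball. It comes from periodic copies of the ball, which are at least $2\Lambda$ away.

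Projecting $(1+wK)y=g$ onto the ball therefore gives $(1+w_\Lambda K)y=g_\Lambda$ there, up to an error of the same size. By Eq. (14), $y$ differs in the ball from $(1+w_\Lambda K)^{-1}g_\Lambda$ by no more than $Ce^{-c\omega(\Lambda)}$. We substitute in Eq. (16) and let $s$ and $s'$ run over unit sources on the ions, so that $F_\Lambda$ becomes a matrix. The result is

$$\left\|R(W_R-W_\infty)-F_\Lambda(1/R)\right\|\le Ce^{-c\,\omega(\Lambda)},\qquad1\le\Lambda\le k_0R/2.\tag{22}$$

### D. Extrapolation

To prove Eq. (11), take $\Lambda=\delta R$ with a small fixed $\delta\le k_0/16$, and define

$$H(t)=\mathcal E\!\left(W_\infty+\frac tR\,F_\Lambda(t/R)\right).$$

For complex $|t|\le8$, the second term in the argument has norm at most $C\delta$. We choose $\delta$ so that the argument stays where $\mathcal E$ is analytic and bounded. Then $H$ is analytic, $|H|\le C$, and $H(0)=E_\infty$. At the nodes $t_j=1+j/N$, Eq. (22) applied to the radius $R/t_j$ gives

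$$|E(R/t_j)-H(t_j)|\le Ce^{-c\,\omega(R)}.$$

The $\lambda_j$ are the Lagrange weights for extrapolating from these nodes to $t=0$. The residue theorem gives

$$H(0)-\sum_j\lambda_jH(t_j)=\frac1{2\pi i}\oint_{|t|=8}\frac{H(t)}t\prod_{j=0}^N\frac{t_j}{t_j-t}\,dt.$$

Each factor in the product is at most $1/3$ in modulus. Moreover,

$$\sum_j|\lambda_j|\le\sum_j\frac{(2N)^N}{j!(N-j)!}=\frac{(4N)^N}{N!}\le(4e)^N.$$

The total error is at most $C3^{-N}+C(4e)^Ne^{-c\omega(R)}$. The second term is no larger than a constant times the first when $N\le c\,\omega(R)/\ln(12e)$. This proves Eq. (11).

To prove Eq. (9), consider $G_j=F_{2^{j+1}}-F_{2^j}$ in the disk of radius $r_j=2^{-j-2}k_0$. It is bounded by $C2^j$ in the disk. On the real diameter it is bounded by $Ce^{-c\omega(2^j)}$, by Eq. (22) and evenness. We use the two-constants theorem [17] in the following form. An analytic function bounded by $M_1$ in a disk and by $M_0\le M_1$ on a diameter is bounded by $M_0^\vartheta M_1^{1-\vartheta}$ in the concentric disk of half the radius, with a universal $\vartheta>0$. Hence $\|G_j\|\le Ce^{-c\omega(2^j)}$ for $|\varepsilon|\le r_j/2$.

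By Cauchy's estimate, the Taylor coefficient of $G_j$ of order $n$ is at most $Ce^{-c\omega(2^j)}(2/r_j)^n$. For $0<\varepsilon\le r_j$, the Taylor remainder of order $n$ is at most $C_ne^{-c\omega(2^j)}(\varepsilon/r_j)^n$. Both bounds are summable in $j$. We now take for $\Lambda$ the largest power of 2 allowed in Eq. (22), and write $F_\Lambda$ as $F_1$ plus a sum of $G_j$. The error in Eq. (22) and the tails of the sums of coefficients are smaller than any power of $\varepsilon$. We obtain

$$W_R\sim W_\infty+\frac{W_1}{R}+\frac{W_3}{R^3}+\frac{W_5}{R^5}+\cdots,\tag{23}$$

with odd powers only.

At $\varepsilon=0$, the cloud $x(\boldsymbol\xi)$ depends on $s$ only through the factor $v\cdot s$. Therefore $W_1=2A_1vv^T$ for some number $A_1$. By Eq. (7), this term contributes exactly $A_1Q^2/R$. The other terms enter $\mathcal E$ linearly up to order $R^{-6}$, which gives Eq. (9).

## VI. Sharp clusters and the dielectric tensor

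We return to ordinary clusters. Now $w$ is the indicator function of a bounded region $\Omega$ that has a smooth boundary and contains the origin in its interior. The dielectric tensor of the crystal is

$$\kappa=1+4\pi B(1+K_{\rm reg})^{-1}JB^T.\tag{24}$$

The inverse exists, as is seen by applying the stability bound to Eq. (13) with $\mathbf n$ perpendicular to $Bx$. We assume $\kappa\ge1$, which is automatic for $J=1$ and holds for the tensors of Ref. 1.

A unit charge in the infinite dielectric has the potential

$$\varphi(\mathbf y)=\left(\det\kappa\;\mathbf y\cdot\kappa^{-1}\mathbf y\right)^{-1/2}.$$

Let $\varphi+h$ be its potential when the dielectric fills only $\Omega$, with vacuum outside. We show that

$$E(R)=E_\infty+\frac{Q^2h(0)}{2R}+o(1/R).\tag{25}$$

Say that a family of lattice functions $g_{\boldsymbol\ell}$ converges if the step functions equal to $\varepsilon^{-2}g_{\boldsymbol\ell}$ on the cells $\varepsilon\boldsymbol\ell$ converge in $L^2$. This is equivalent to $L^2$ convergence of the transforms $g(\boldsymbol\xi)$, set to zero outside the rescaled zone. Indeed, both representations preserve the norm, and by Poisson summation they have corresponding limits for samples of Schwartz functions, which are dense.

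In the first representation, multiplication by $w$ preserves convergence. In the second, $K$ preserves it and tends to $K_0(\boldsymbol\xi/|\boldsymbol\xi|)$. The uniform bound (14) then shows that $(1+wK)^{-1}$ preserves it too, with limit $(1+wK_0)^{-1}$.

Choose a smooth taper $\tilde w$, scaled down to lie inside $\Omega$. By Eq. (17) and dominated convergence, $\tilde g=(1-\tilde w)x$ converges to $(1-\tilde w)x_0$, where

$$x_0=(1+K_0)^{-1}JB^T\nabla\frac{v\cdot s}{|\mathbf y|}.$$

We have $g=(1-w)\tilde g$ and $(x',Jg)=(\tilde g',Jg)$. Both terms of Eq. (16) therefore converge to the same expressions formed from $x_0$ and $K_0$.

It remains to interpret this limit. The second term of Eq. (13) is the macroscopic field of the polarization $-Bx$. The continuum equation is thus $(1+wK_{\rm reg})x=wJB^T\nabla\Phi$, where $\Phi$ is the total potential. By Eq. (24), it describes a dielectric $\kappa$ in $\Omega$. For smeared charges, the algebra of Eq. (15) identifies the limit with the change in their interaction caused by removing the dielectric outside $\Omega$. When the charges shrink to points, $x_0$ converges in $L^2$ outside $\Omega$. The change in potential then converges in energy norm, and uniformly near the origin, where it solves a homogeneous elliptic equation. Hence $R(W_R-W_\infty)\to h(0)vv^T$, and Eq. (7) gives Eq. (25).

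### A. Ellipsoids

The problem has a closed solution when $\Omega$ is the ellipsoid $\mathbf y\cdot\kappa^{-1}\mathbf y\le1$. Its surface is an equipotential of $\varphi$. The normal displacement there is $\mathbf y\cdot\mathbf n/\sqrt{\det\kappa}$, which is also the normal field of a conducting ellipsoid of the same shape with unit charge [18]. Both boundary conditions are met by the conductor's potential outside and a constant $h$ inside:

$$h(0)=\frac12\int_0^\infty\frac{dt}{\sqrt{(\kappa_1+t)(\kappa_2+t)(\kappa_3+t)}}-\frac1{\sqrt{\kappa_1\kappa_2\kappa_3}}.\tag{26}$$

This is the exact coefficient for clusters with semiaxes $R\sqrt{\kappa_i}$, where the $\kappa_i$ are the principal values of $\kappa$.

### B. Spheres

For a sphere, Ref. 1 takes $h(0)=1-1/\kappa_{\rm eff}$ from Ref. 2. The elliptic integral that defines $1/\kappa_{\rm eff}$ equals $\langle\varphi\rangle$, where brackets denote the average over the unit sphere. We now show that this value is exact only for isotropic $\kappa$.

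On the sphere put $q=\mathbf n\cdot\kappa^{-1}\mathbf n\le1$. The potential and radial displacement in the infinite dielectric are

$$\varphi=\frac{q^{-1/2}}{\sqrt{\det\kappa}},\qquad\sigma=\frac{q^{-3/2}}{\sqrt{\det\kappa}},\qquad\langle\sigma\rangle=1.$$

Let $\mathcal N_o$ map a potential on the sphere to the radial field of its harmonic extension outside. Its eigenvalues are $l+1$. Let $\mathcal N_i$ map it to $\mathbf n\cdot\kappa\nabla$ of its extension inside the dielectric. This operator is symmetric and nonnegative, and it annihilates constants. Continuity of the displacement and Green's identity give

$$(\mathcal N_o+\mathcal N_i)h=j\equiv\sigma-\mathcal N_o\varphi,\qquad h(0)=\langle\sigma h\rangle+\langle\varphi\,\mathcal N_ih\rangle.$$

We eliminate $h$ and separate each function into its mean and a remainder, marked by $\perp$. Then

$$h(0)=1-\frac1{\kappa_{\rm eff}}+\langle\sigma_\perp\varphi_\perp\rangle-\langle\varphi_\perp\mathcal N_o\varphi_\perp\rangle+\left\langle j_\perp(\mathcal N_o+\mathcal N_i)^{-1}j_\perp\right\rangle.\tag{27}$$

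The last term is nonnegative. Since $\varphi$ is even, $\varphi_\perp$ contains only $l\ge2$, for which $l+1\le l(l+1)/2$. Using the surface gradient and $\nabla^2q=-6q_\perp$, we find

$$\langle\varphi_\perp\mathcal N_o\varphi_\perp\rangle\le\tfrac12\langle|\nabla\varphi|^2\rangle=-\frac{3\langle q^{-2}q_\perp\rangle}{8\det\kappa}.$$

Let $\psi,\psi'\ge1$ be the values of $q^{-1/2}$ in two independent directions. Writing the covariances as double averages, the two middle averages in Eq. (27) together are at least

$$\frac1{2\det\kappa}\left\langle\!\left\langle(\psi-\psi')^2\left[\psi^2+\psi\psi'+\psi'^2-\tfrac38(\psi+\psi')^2\left(\psi^{-2}+\psi'^{-2}\right)\right]\right\rangle\!\right\rangle.$$

Since $\psi^{-2}+\psi'^{-2}\le2$, the square bracket is at least $(\psi-\psi')^2/4$. Therefore

$$h(0)-\left(1-\frac1{\kappa_{\rm eff}}\right)\ge\frac{\langle\langle(\psi-\psi')^4\rangle\rangle}{8\det\kappa}.\tag{28}$$

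The right side is positive unless $\kappa$ is isotropic. A correction based on $\kappa_{\rm eff}$ thus leaves an error of order $1/R$ in every anisotropic crystal.

### C. Anthracene and PTCDA

To estimate the difference, write $\kappa=\kappa_0(1+\zeta)$ with $\zeta$ traceless, and put $Y=\mathbf n\cdot\zeta\mathbf n$. To first order, $\sigma_\perp=3Y/2$ and $\varphi_\perp=Y/2\kappa_0$. On these functions $\mathcal N_o=3$ and, to leading order, $\mathcal N_i=2\kappa_0$. With $\langle Y^2\rangle=\frac2{15}\operatorname{tr}\zeta^2$, Eq. (27) becomes

$$h(0)=1-\frac1{\kappa_{\rm eff}}+\left(1-\frac1{\kappa_0}\right)\frac{\operatorname{tr}\zeta^2}{4\kappa_0+6}+O(\zeta^3).\tag{29}$$

**Table I.** Relative increase of the slope, to second order in the anisotropy, for the dielectric tensors calculated in Ref. 1.

| Crystal | $\kappa_1,\ \kappa_2,\ \kappa_3$ | $\kappa_0$ | $\operatorname{tr}\zeta^2$ | Increase |
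|---|---|---|---|---|
| Anthracene | 2.23, 2.91, 4.03 | 3.06 | 0.177 | 1.0% |
| PTCDA | 1.96, 3.98, 4.02 | 3.32 | 0.252 | 1.3% |

The largest clusters of Ref. 1 miss about 0.2 eV of $P_++P_-$, so the difference is about 2 meV. It lies within the 3% agreement of slopes reported there and does not affect the comparison with experiment. It does limit the accuracy of any scheme that uses $\kappa_{\rm eff}$ to complete a spherical cluster.

## VII. Discussion

The energy of a sharp cluster is a step function of its radius, and its leading correction depends on a boundary-value problem for the dielectric tensor. A taper removes both complications. The coefficients in Eq. (9) need not be known, and the only change in the self-consistent equations is a scalar factor on the polarizabilities of each cell.

With Eq. (11), an accuracy $\epsilon$ requires a radius of order $\ln(1/\epsilon)\,[\ln\ln(1/\epsilon)]^2$. The number of molecules then grows as a power of $\ln(1/\epsilon)$, compared with $\epsilon^{-3}$ for an ion in a sharp cluster without extrapolation. The same extrapolation bound holds for the matrix $W$ itself, and for any analytic function of it. This includes the reaction field on a fixed set of point charges and dipoles, the type of quantity used in quantum embedding [4].

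The results are analytical and we have not tested them numerically. The constants have not been evaluated for particular crystals, and the stability condition (3) is assumed. Errors in the individual energies can be amplified by up to $(4e)^N$ in Eq. (10), so high orders require tightly converged solutions. The two- and three-cluster formulas of Sec. III are the natural ones to try first. The bounds concern the size of the cluster within the linear, zero-overlap model, and say nothing about the accuracy of that model. Periodicity of the host is used in the proof, and surfaces and disordered solids are not covered. For a periodic host, the Fourier integral of Ref. 2 remains an exact alternative.

In summary, we have shown that tapered clusters give the polarization energies of ions and ion pairs in a molecular crystal with a proved error $C\exp(-cR/\ln^2R)$. The method includes charge redistribution on both molecules and ions and applies to any crystal symmetry. We have also found the exact leading correction for sharp clusters, in closed form for a suitable ellipsoid, and have shown that the accepted value for spheres is too small whenever the crystal is dielectrically anisotropic.
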